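\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=cyan}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of quantum ergodicity for Bianchi groups]{A short proof of quantum ergodicity of Eisenstein series for Bianchi groups}
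\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim and Lee that the Eisenstein series on $\PSL_2(\calO_F)\backslash\h^3$ equidistribute, for an imaginary quadratic field $F$ of any class number. We approximate the Eisenstein series in $L^2$ by incomplete Eisenstein series built from its own constant terms, and then unfold. The proof uses no cusp forms, Hecke operators, adeles or subconvexity bounds.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\phi_j)$ be an orthonormal basis of Laplace eigenfunctions on a compact hyperbolic surface, ordered by eigenvalue. The \emph{quantum ergodicity} theorem of Shnirelman, Colin de Verdi\`ere and Zelditch \cite{CdV,Shn,Zel87} says that the measures $|\phi_j|^2dV$ equidistribute once a set of indices of density zero is discarded. Rudnick and Sarnak \cite{RS} conjectured that nothing needs to be discarded. For Hecke--Maass forms on the modular surface, this is a theorem of Lindenstrauss \cite{Lin} and Soundararajan \cite{Sou}.

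On a manifold with cusps, one can ask the same question about Eisenstein series. Luo and Sarnak \cite{LS} answered it for the modular surface. Koyama \cite{Koy} treated imaginary quadratic fields of class number one, and Truelsen \cite{Tru} treated totally real fields of narrow class number one. Recently Kim and Lee \cite[Theorem~1]{KL} settled the imaginary quadratic fields of class number $h_F>1$. We give a new proof of their theorem, which covers Koyama's at the same time.

\begin{thm}\label{thm:qe}
Let $F$ be an imaginary quadratic field and $X=\PSL_2(\calO_F)\backslash\h^3$. Let $E_\eta(v,s)$ be the Eisenstein series at a cusp $\eta$, and put $\mu_{\eta,t}=|E_\eta(v,1+it)|^2dV$. If $A,B\subset X$ are compact and Jordan measurable, and $\Vol(B)>0$, then
\[\lim_{t\to\infty}\frac{\mu_{\eta,t}(A)}{\mu_{\eta,t}(B)}=\frac{\Vol(A)}{\Vol(B)}.\]
\end{thm}

The proofs in \cite{KL,Koy,LS,Tru} test the measure separately against cusp forms and incomplete Eisenstein series. Each integral is expressed through $L$-functions, and subconvexity bounds for $\GL_2$ and $\GL_1$ are applied. When $h_F>1$, a classical cusp form must first be written in terms of adelic Hecke eigenforms with various central characters. That construction takes up a large part of \cite{KL}, and the $\GL_2$ bound is then supplied by the theorem of Michel and Venkatesh \cite{MV}.

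We leave the test function arbitrary and decompose the Eisenstein series instead. The motivation comes from the Maass--Selberg relation. If the constant terms of the normalized Eisenstein series are removed above a large height $Y$, what remains has squared norm about $2\log Y+2\log t$. This suggests that almost nothing remains when $Y$ is lowered to about $1/t$. The following theorem confirms it.

\begin{thm}\label{thm:approx}
Let $\Gamma=\PSL_2(\calO_F)$. For $1\leq j\leq h_F$, let $\Gamma_j$ and $A_j$ be the stabilizer and the scaling matrix of the $j$-th cusp, and let $b_j(r)$ be the constant term of $E_\eta(A_j^{-1}v,1+it)$. Let $W$ be the smooth step function \eqref{eq:W}, let $T=t(\log t)^{-4}$, and put
\[Q_t(v)=\sum_{j=1}^{h_F}\sum_{\gamma\in\Gamma_j\backslash\Gamma}W\bigl(T\,\Im(A_j\gamma v)\bigr)\,b_j\bigl(\Im(A_j\gamma v)\bigr).\]
Then, as $t\to\infty$,
\[\int_X|E_\eta(v,1+it)-Q_t(v)|^2\,dV\ll(\log t)^{7/8}.\]
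\end{thm}

The main term in Theorem~\ref{thm:qe} has order $\log t$, so we may replace one of the two factors of $|E_\eta|^2$ by $Q_t$. The resulting integral unfolds. The constant terms give the main term, and the other Fourier modes can be bounded in absolute value because $T$ is slightly smaller than $t$.

We use the functional equation, the Fourier expansion and Bessel's inequality for Eisenstein series. Beyond the basic theory of Hecke $L$-functions, the only arithmetic input is their Vinogradov--Korobov zero-free region, which \cite{KL} needs as well. The price of this economy is the rate: our error term \eqref{eq:main} saves a power of $\log t$, whereas subconvexity saves a power of $t$ against a fixed cusp form.

The closest earlier work in spirit is that of Brooks \cite{Bro1,Bro2}. He showed that Eisenstein wave packets on the modular surface equidistribute for time $2\log t$ and then return to the cusp, and he used the near linearity of the scattering phase, as we do. He derives this picture from the Luo--Sarnak method and subconvexity, while we argue in the opposite direction. Methods without $L$-functions give equidistribution results on average over $t$ \cite{BZ,Zel91} or off the unitary axis \cite{Bon,Dya}. Several of our tools are borrowed. The difference $E_\eta-Q_t$ is a smoothed Selberg--Arthur truncation, taken at a very small height. The contour shift in the proof of Theorem~\ref{thm:approx} is the one used for approximate functional equations \cite[Section~5.2]{IK}. Unfolding at a small height and bounding the nonzero modes in absolute value also appears in the work of Holowinsky \cite{Hol}.

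Section~\ref{sec:arith} fixes notation and states the known facts about Eisenstein series. Section~\ref{sec:bounds} derives the bounds we need from the zero-free region. We prove Theorem~\ref{thm:approx} in Section~\ref{sec:approx} and Theorem~\ref{thm:qe} in Section~\ref{sec:qe}.

\section{Arithmetic hyperbolic 3-manifolds}\label{sec:arith}
Points of $\h^3$ are written $v=z+r\bj$, with $z=x+iy\in\C$ and $\Im(v)=r>0$. The measure is $dV=dx\,dy\,dr/r^3$, and $\Delta$ is the Laplacian. Let $F$ have discriminant $d_F$, class group $\Cl_F$ and class number $h=h_F$. Put $\Gamma=\PSL_2(\calO_F)$ and $X=\Gamma\backslash\h^3$. We write $C_c^\infty(X)$ for the smooth $\Gamma$-invariant functions on $\h^3$ with compact support modulo $\Gamma$, and $\langle f,g\rangle=\int_Xf\overline g\,dV$. Implied constants may depend on $F$ and on the test function $f$.

For a character $\chi$ of $\Cl_F$, let $L(s,\chi)$ be its Hecke $L$-function and
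\[\xi(s,\chi)=\Bigl(\frac{\sqrt{|d_F|}}{2\pi}\Bigr)^s\Gamma(s)L(s,\chi),\qquad\text{so that}\quad\xi(s,\chi)=\xi(1-s,\overline\chi).\]
For an integral ideal $\fraka$, put $\sigma_s(\chi,\fraka)=\sum_{\frakb\mid\fraka}\chi(\frakb)N(\frakb)^s$, and let $d(\fraka)$ be the number of divisors of $\fraka$.

Let $\eta_1,\dots,\eta_h$ represent the cusps of $\Gamma$, with stabilizers $\Gamma_1,\dots,\Gamma_h$. Given $A_j\in\SL_2(\C)$ with $A_j\eta_j=\infty$, the Eisenstein series at $\eta_j$ is
\[E_j(v,s)=E_{\eta_j}(v,s)=\sum_{\gamma\in\Gamma_j\backslash\Gamma}\Im(A_j\gamma v)^s,\qquad\real(s)>2.\]
Changing $A_j$, or changing $\eta_j$ within its orbit, multiplies this series by $c^s$ for some $c>0$. This does not affect Theorem~\ref{thm:qe}, so we may normalize as follows.

Choose $M_j\in\SL_2(F)$ with $M_j\eta_j=\infty$, whose bottom row generates a fractional ideal $\frakm_j$ and whose top row generates $\frakm_j^{-1}$. The ideals $\frakm_j$ represent $\Cl_F$. The translations in $M_j\Gamma_jM_j^{-1}$ form the lattice $\frakm_j^{-2}$ and have index $|\calO_F^\times|/2$; see \cite[Section~8.2]{EGM}. Put
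\[\kappa=|\calO_F^\times|/\sqrt{|d_F|},\qquad\lambda_j=\kappa^{1/2}N(\frakm_j),\]
and let $A_j$ be $M_j$ followed by the dilation $v\mapsto\lambda_jv$. Then $A_j\Gamma_jA_j^{-1}\backslash\C$ has area one.

A smooth function $g$ on $X$ has the Fourier expansion
\[g(A_j^{-1}v)=\sum_{n\in\Lambda_j}g_{j,n}(r)e_n(z),\qquad e_n(z)=e^{2\pi i\real(\overline nz)},\]
where $\Lambda_j$ is the lattice dual to $\lambda_j\frakm_j^{-2}$. If $g\in C_c^\infty(X)$, then $g(A_j^{-1}v)$ vanishes for large $r$. If moreover $\psi$ is continuous and $\psi(r)\ll r^\sigma$ for some $\sigma>2$, then unfolding gives
\begin{equation}\label{eq:unfold}
\int_Xg(v)\sum_{\gamma\in\Gamma_j\backslash\Gamma}\psi\bigl(\Im(A_j\gamma v)\bigr)\,dV=\int_0^\infty\psi(r)g_{j,0}(r)\frac{dr}{r^3}.
\end{equation}
The nonzero elements of $\Lambda_j$ are $n=2\overline\alpha/(\lambda_j\sqrt{d_F})$ with $0\neq\alpha\in\frakm_j^2$. To such an $n$ we attach the integral ideal $\fraka_n=\alpha\frakm_j^{-2}$. Thus $N(\fraka_n)\asymp|n|^2$, and each ideal arises at most $|\calO_F^\times|$ times.

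We now state three standard facts. The first is the Fourier expansion
\begin{equation}\label{eq:fourier}
E_k(A_j^{-1}v,s)=\delta_{kj}r^s+\varphi_{kj}(s)r^{2-s}+\sum_{0\neq n\in\Lambda_j}c_{kj}(n,s)\,rK_{s-1}(2\pi|n|r)e_n(z),
\end{equation}
where, with $\chi$ running over the characters of $\Cl_F$,
\begin{align}
\varphi_{kj}(s)&=\frac{\kappa^{s-1}}{h}\sum_\chi\chi(\frakm_k\frakm_j)\frac{\xi(s-1,\chi)}{\xi(s,\chi)},\label{eq:phi}\\
c_{kj}(n,s)&=\frac{2\bigl(\kappa N(\fraka_n)\bigr)^{(s-1)/2}}{h}\sum_\chi\chi(\frakm_k\frakm_j)\frac{\sigma_{1-s}(\chi,\fraka_n)}{\xi(s,\chi)}.\label{eq:c}
\end{align}
This is \cite[Theorem~14.5]{Hei}; see also \cite[Section~8.2]{EGM}. That formula is reproduced for the matrices $M_j$ in \cite[Section~5]{KL}. To pass to our normalization, multiply it by $\lambda_k^s$ and replace $v$ by $v/\lambda_j$.

Second, $E_j(v,s)$ continues meromorphically to $s\in\C$ and satisfies $\Delta E_j=s(s-2)E_j$. Its only pole in $\real(s)\geq1$ is a simple pole at $s=2$, with residue $1/\Vol(X)$. The column vector $\bE=(E_j)$ and the scattering matrix $\Phi=(\varphi_{kj})$ satisfy
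\begin{equation}\label{eq:fe}
\bE(v,s)=\Phi(s)\bE(v,2-s).
\end{equation}
See \cite[Sections~6.1 and 8.1--8.3]{EGM}.

Third, we have Bessel's inequality for the continuous spectrum \cite[Section~6.3]{EGM}:
\begin{equation}\label{eq:bessel}
\sum_{j=1}^h\int_\R\bigl|\langle E_j(\cdot,1+i\tau),g\rangle\bigr|^2d\tau\leq4\pi\|g\|_2^2,\qquad g\in C_c^\infty(X).
\end{equation}

\section{Bounds of $L$-functions and Eisenstein series}\label{sec:bounds}
From now on $t$ is sufficiently large, and
\[\ell=\log t,\qquad T=t\ell^{-4}.\]

\subsection{Bounds on Hecke $L$-functions}
By \cite[Satz~1.1]{Hin} (see also \cite{Col}), there is a constant $c=c(F)>0$ such that every zero $\beta+i\tau$ of $L(s,\chi)$ with $\tau$ sufficiently large satisfies
\begin{equation}\label{eq:zerofree}
1-\beta\geq c(\log\tau)^{-2/3}(\log\log\tau)^{-1/3}.
\end{equation}
Sharper forms of the next lemma are well known. This form has a short proof.

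\begin{lem}\label{lem:L}
For every character $\chi$ of $\Cl_F$, and uniformly for $\sigma\geq1$,
\[\real\frac{\xi'}{\xi}(1+it,\chi)=\ell+O(\ell^{7/8}),\qquad\frac{1}{L(\sigma+it,\chi)}\ll\ell.\]
\end{lem}
\begin{proof}
For $1\leq\sigma\leq2$, put $S(\sigma)=\real\frac{\xi'}{\xi}(\sigma+it,\chi)$. Stirling's formula and the Hadamard factorization \cite[Theorem~5.6]{IK} give
\[S(\sigma)=\ell+\real\frac{L'}{L}(\sigma+it,\chi)+O(1)=\sum_{\beta+i\tau}\frac{\sigma-\beta}{(\sigma-\beta)^2+(t-\tau)^2}+O(1),\]
where the sum is over the zeros of $\xi(s,\chi)$. Let $\sigma_1=1+\ell^{-7/8}$. Since $|\frac{L'}{L}(\sigma_1+it,\chi)|\leq-\frac{\zeta_F'}{\zeta_F}(\sigma_1)\ll\ell^{7/8}$, we have $S(\sigma_1)=\ell+O(\ell^{7/8})$.

Now let $1\leq\sigma\leq\sigma_1$. The zeros with $|\tau-t|>t/2$ contribute $O\bigl(\sum(1+|\tau|)^{-2}\bigr)=O(1)$. The others have $1-\beta\geq\ell^{-3/4}$ by \eqref{eq:zerofree}. Their terms are positive, and each changes by a factor $1+O(\ell^{-1/8})$ when $\sigma$ is replaced by $\sigma_1$. Hence
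\[S(\sigma)=\bigl(1+O(\ell^{-1/8})\bigr)S(\sigma_1)+O(1)=\ell+O(\ell^{7/8}).\]
This proves the first claim. It also shows that $\partial_\sigma\log|L(\sigma+it,\chi)|\ll\ell^{7/8}$ on $[1,\sigma_1]$, so $\log|L(\sigma+it,\chi)|$ varies by $O(1)$ on this interval. For $\sigma\geq\sigma_1$, the Euler product gives $|L(\sigma+it,\chi)|^{-1}\leq\zeta_F(\sigma_1)\ll\ell$. The second claim follows.
\end{proof}

\subsection{Bounds on Eisenstein series}
Near $1+it$, the scattering matrix varies almost like a scalar of constant angular speed.

\begin{lem}\label{lem:scattering}
The matrix $\Phi(s)$ is unitary on $\real(s)=1$. For $u\in\R$, the matrix
\[D(u)=T^{iu}\Phi(1+it+iu)-T^{-iu}\Phi(1+it)\]
has operator norm $\|D(u)\|\ll\min(1,|u|\ell^{7/8})$.
\end{lem}
\begin{proof}
The matrix $U=\bigl(h^{-1/2}\chi(\frakm_j)\bigr)_{j,\chi}$ is unitary. By \eqref{eq:phi} and the functional equation of $\xi$,
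\[\Phi(1+i\tau)=U\operatorname{diag}\bigl(e^{i\theta_\chi(\tau)}\bigr)U^{\mathsf T},\qquad e^{i\theta_\chi(\tau)}=\kappa^{i\tau}\,\frac{\overline{\xi(1+i\tau,\chi)}}{\xi(1+i\tau,\chi)},\]
with $\theta_\chi$ real and smooth. So $\Phi(1+i\tau)$ is unitary and $\|D(u)\|\leq2$. For $|\tau-t|\leq1$, Lemma~\ref{lem:L} gives
\[\theta_\chi'(\tau)=\log\kappa-2\real\frac{\xi'}{\xi}(1+i\tau,\chi)=-2\log T+O(\ell^{7/8}).\]
Hence $\theta_\chi(t+u)+u\log T=\theta_\chi(t)-u\log T+O(|u|\ell^{7/8})$ for $|u|\leq1$, as required.
\end{proof}

The next lemma is classical. Its first part justifies our contour shifts. Its second part is the equidistribution of closed horospheres, proved by the argument of Zagier \cite{Zag} and Sarnak \cite{Sar}. Write $m(f)=\Vol(X)^{-1}\int_Xf\,dV$.

\begin{lem}\label{lem:horo}
\textup{(a)} There is a constant $C$ such that $E_j(v,s)\ll|s|^C$ for $1\leq\real(s)\leq3$ and $|\im(s)|\geq1$, locally uniformly in $v$.

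\textup{(b)} If $f\in C_c^\infty(X)$, then $f_{j,0}(r)=m(f)+O(r)$.
\end{lem}
\begin{proof}
(a) By continuity and complex conjugation, we may assume that $\im(s)$ is large and positive. We estimate \eqref{eq:fourier} termwise. Since $L(s-1,\chi)$ grows polynomially, so does $\varphi_{kj}(s)$, by Lemma~\ref{lem:L}. The same lemma gives $\Gamma(s)c_{kj}(n,s)\ll|n|^2d(\fraka_n)\log|s|$. Stirling's formula, applied to
\[K_\nu(x)=\frac1{2\pi i}\int_{(6)}2^{w-2}\,\Gamma\Bigl(\frac{w+\nu}2\Bigr)\Gamma\Bigl(\frac{w-\nu}2\Bigr)x^{-w}dw,\]
gives $K_{s-1}(x)/\Gamma(s)\ll|s|^{O(1)}x^{-6}$. As $\sum_{n\neq0}d(\fraka_n)|n|^{-4}$ converges, (a) follows.

(b) Put $G(s)=\int_Xf(v)E_j(v,s)\,dV$. Its only possible pole in $\real(s)\geq1$ is at $s=2$, with residue $m(f)$. For every $N\geq1$ we have $G(s)=(s(s-2))^{-N}\int_X(\Delta^Nf)E_j\,dV$, so by (a) the function $G$ decays rapidly in the strip $1\leq\real(s)\leq3$. By \eqref{eq:unfold} and Mellin inversion,
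\[f_{j,0}(r)=\frac1{2\pi i}\int_{(3)}G(s)r^{2-s}ds=m(f)+\frac1{2\pi i}\int_{(1)}G(s)r^{2-s}ds=m(f)+O(r).\qedhere\]
\end{proof}

\section{Approximation by incomplete Eisenstein series}\label{sec:approx}
For $x>0$, define
\begin{equation}\label{eq:W}
W(x)=\frac1{2\sqrt\pi}\int_{-\infty}^{\log x}e^{-y^2/4}dy=\frac1{2\pi i}\int_{(2)}x^we^{w^2}\frac{dw}w.
\end{equation}
The first expression shows that
\begin{equation}\label{eq:Wbounds}
0<W(x)\ll\min(1,x^3),\qquad\int_0^\infty\bigl|W(x)-\mathbf 1_{x>1}\bigr|\frac{dx}x<\infty.
\end{equation}
Fix the cusp $\eta=\eta_k$. The constant terms in Theorem~\ref{thm:approx} are
\[b_j(r)=\delta_{kj}r^{1+it}+\varphi_{kj}(1+it)r^{1-it}.\]

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For $\real(s)=1$, let $\bP(v,s)$ be the column vector with $j$-th entry
\[\sum_{\gamma\in\Gamma_j\backslash\Gamma}W\bigl(T\,\Im(A_j\gamma v)\bigr)\Im(A_j\gamma v)^s=\frac1{2\pi i}\int_{(2)}E_j(v,s+w)T^we^{w^2}\frac{dw}w.\]
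The equality follows from \eqref{eq:W} and absolute convergence. Now take $s=1+it$. Then $Q_t(v)$ is the $k$-th entry of $\bP(v,s)+\Phi(s)\bP(v,\overline s)$.

By Lemma~\ref{lem:horo}(a), we may move the contour to $\real(w)=0$. The pole at $w=2-s$ contributes a constant of size $O(Te^{-t^2})$, and the pole at $w=0$ contributes half of its residue. Doing the same for $\overline s$, and there replacing $u$ by $-u$, we obtain
\begin{align*}
\bP(v,s)&=\frac12\bE(v,s)+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\R T^{iu}\,\bE(v,s+iu)e^{-u^2}\frac{du}u+O(1),\\
\bP(v,\overline s)&=\frac12\bE(v,\overline s)-\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\R T^{-iu}\,\bE(v,\overline s-iu)e^{-u^2}\frac{du}u+O(1).
\end{align*}
The terms $O(1)$ do not depend on $v$. By \eqref{eq:fe}, we have $\bE(v,s+iu)=\Phi(s+iu)\bE(v,\overline s-iu)$ for all real $u$. Multiplying the second line by $\Phi(s)$ and adding it to the first therefore gives
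\[\bP(v,s)+\Phi(s)\bP(v,\overline s)-\bE(v,s)=\frac1{2\pi i}\int_\R\frac{D(u)}u\,\bE(v,\overline s-iu)e^{-u^2}du+O(1).\]
By Lemma~\ref{lem:scattering}, the integrand is bounded near $u=0$, and
\[\int_\R\frac{\|D(u)\|^2}{u^2}\,du\ll\int_\R\min(u^{-2},\ell^{7/4})\,du\ll\ell^{7/8}.\]
Pair the $k$-th entry of our identity with any $g\in C_c^\infty(X)$. The Cauchy--Schwarz inequality in $u$, together with \eqref{eq:bessel} and $\Vol(X)<\infty$, gives
\[\bigl|\langle Q_t-E_k(\cdot,s),g\rangle\bigr|\ll\ell^{7/16}\|g\|_2+\|g\|_1\ll\ell^{7/16}\|g\|_2,\]
with constants independent of $g$. By duality, $\|Q_t-E_k(\cdot,s)\|_2\ll\ell^{7/16}$.
\end{proof}

\section{Quantum ergodicity of Eisenstein series}\label{sec:qe}
Write $E=E_k(\cdot,1+it)$, and fix $f\in C_c^\infty(X)$ with $0\leq f\leq1$. Choose $r_0\geq1$ such that $f(A_j^{-1}v)=0$ for all $j$ whenever $r>r_0$. Applying \eqref{eq:unfold} to $g=fE$ and inserting \eqref{eq:fourier}, we find
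\begin{equation}\label{eq:split}
\int_XfE\,\overline{Q_t}\,dV=I(t)+\sum_{j=1}^hR_j(t),
\end{equation}
where
\begin{align*}
I(t)&=\sum_{j=1}^h\int_0^{r_0}W(Tr)f_{j,0}(r)\frac{|b_j(r)|^2}{r^2}\frac{dr}r,\\
R_j(t)&=\int_0^{r_0}W(Tr)\frac{\overline{b_j(r)}}r\sum_{0\neq n\in\Lambda_j}f_{j,-n}(r)\,c_{kj}(n,1+it)K_{it}(2\pi|n|r)\frac{dr}r.
\end{align*}
Since $\Phi(1+it)$ is unitary, we have
\begin{equation}\label{eq:b}
|b_j(r)|\leq2r,\qquad\sum_{j=1}^h\frac{|b_j(r)|^2}{r^2}=2+2\real\bigl(\varphi_{kk}(1+it)r^{-2it}\bigr).
\end{equation}

\subsection{Contribution of the nonzero modes}
\begin{prop}\label{prop:nonzero}
For each $j$, we have $R_j(t)=O(1)$.
\end{prop}
\begin{proof}
By \eqref{eq:b} and the Cauchy--Schwarz inequality, $|R_j(t)|^2\leq4S_1S_2$, where
\begin{align*}
S_1&=\int_0^{r_0}W(Tr)\sum_{n\neq0}|nr|^2|f_{j,-n}(r)|^2\frac{dr}r,\\
S_2&=\sum_{n\neq0}|c_{kj}(n,1+it)|^2\int_0^\infty\frac{W(Tr)}{|nr|^2}K_{it}(2\pi|n|r)^2\frac{dr}r.
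\end{align*}
The hyperbolic gradient of $f$ is bounded on $\h^3$, and $A_j$ is an isometry. Hence $r|\nabla_z(f\circ A_j^{-1})|\ll1$. By Parseval's identity in $z$, the sum in $S_1$ is $O(1)$. Thus $S_1\ll\ell$ by \eqref{eq:Wbounds}.

To bound $S_2$, put $\epsilon=1/\ell$, so that $T^\epsilon\leq t^\epsilon=e$. By \eqref{eq:Wbounds}, we have $W(Tr)\ll(Tr)^{2+\epsilon}\ll T^2r^{2+\epsilon}$. By \eqref{eq:c} and Lemma~\ref{lem:L}, we have $c_{kj}(n,1+it)\ll\ell\,d(\fraka_n)/|\Gamma(1+it)|$. Substituting $x=2\pi|n|r$ gives
\[S_2\ll T^2\ell^2\sum_{n\neq0}\frac{d(\fraka_n)^2}{|n|^{2+\epsilon}}\int_0^\infty\frac{K_{it}(x)^2}{|\Gamma(1+it)|^2}\,x^{\epsilon}\frac{dx}x.\]
Since $\sum_\fraka d(\fraka)^2N(\fraka)^{-\sigma}\leq\zeta_F(\sigma)^4$ for $\sigma>1$, the sum over $n$ is $\ll\zeta_F(1+\epsilon/2)^4\ll\ell^4$. By \cite[6.576.4]{GR} and Stirling's formula, the integral equals
\[2^{\epsilon-3}\,\frac{\Gamma(\epsilon/2)^2}{\Gamma(\epsilon)}\,\frac{|\Gamma(\epsilon/2+it)|^2}{|\Gamma(1+it)|^2}\ll\epsilon^{-1}t^{\epsilon-2}\ll\ell\,t^{-2}.\]
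Therefore $S_1S_2\ll\ell^8T^2t^{-2}=1$.
\end{proof}

\subsection{Contribution of the constant terms}
\begin{prop}\label{prop:constant}
We have $I(t)=2m(f)\log T+O(1)$.
\end{prop}
\begin{proof}
The factors $f_{j,0}(r)$ and $|b_j(r)|^2/r^2$ are bounded. By \eqref{eq:Wbounds}, we may therefore replace $W(Tr)$ by $\mathbf 1_{r>1/T}$ and discard the range $1<r\leq r_0$, with an error $O(1)$. By Lemma~\ref{lem:horo}(b), replacing $f_{j,0}(r)$ by $m(f)$ costs a further $O(1)$. Now \eqref{eq:b} gives
\[I(t)=m(f)\int_{1/T}^1\Bigl(2+2\real\bigl(\varphi_{kk}(1+it)r^{-2it}\bigr)\Bigr)\frac{dr}r+O(1)=2m(f)\log T+O(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
Put $\mu_t(f)=\int_Xf|E|^2dV$. Since $0\leq f\leq1$, we have $\|fE\|_2^2\leq\mu_t(f)$. By Theorem~\ref{thm:approx},
\[\Bigl|\mu_t(f)-\int_XfE\,\overline{Q_t}\,dV\Bigr|\leq\|fE\|_2\,\|E-Q_t\|_2\ll\mu_t(f)^{1/2}\ell^{7/16}.\]
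Combining this with \eqref{eq:split} and Propositions~\ref{prop:nonzero} and~\ref{prop:constant}, we get
\[\mu_t(f)=2m(f)\log T+O\bigl(1+\mu_t(f)^{1/2}\ell^{7/16}\bigr).\]
This forces $\mu_t(f)\ll\ell$. Inserting that bound into the error term, and using $\log T=\ell-4\log\ell$, we obtain
\begin{equation}\label{eq:main}
\int_Xf\,d\mu_{\eta,t}=\frac{2\log t}{\Vol(X)}\int_Xf\,dV+O\bigl((\log t)^{15/16}\bigr).
\end{equation}
If $A\subset X$ is compact and Jordan measurable, there are $f_\pm\in C_c^\infty(X)$ with $0\leq f_-\leq\mathbf 1_A\leq f_+\leq1$ and with $\int_X(f_+-f_-)\,dV$ arbitrarily small. So \eqref{eq:main} implies
\[\lim_{t\to\infty}\frac{\mu_{\eta,t}(A)}{\log t}=\frac{2\Vol(A)}{\Vol(X)}.\]
Dividing by the same limit for $B$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bon} Y.~Bonthonneau, \emph{Long time quantum evolution of observables on cusp manifolds}, Comm. Math. Phys. \textbf{343} (2016); arXiv:1411.5083.

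\bibitem{BZ} Y.~Bonthonneau and S.~Zelditch, \emph{Quantum ergodicity for Eisenstein functions}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016); arXiv:1512.06802.

\bibitem{Bro1} S.~Brooks, \emph{Eisenstein quasimodes and QUE}, Ann. Henri Poincar\'e \textbf{17} (2016); arXiv:1410.8179.

\bibitem{Bro2} S.~Brooks, \emph{Eisenstein series and breakdown of semiclassical correspondence}, arXiv:1711.01473.

\bibitem{Col} M.~D. Coleman, \emph{A zero-free region for the Hecke $L$-functions}, Mathematika \textbf{37} (1990), 287--304.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. \textbf{102} (1985), 497--502.

\bibitem{Dya} S.~Dyatlov, \emph{Microlocal limits of Eisenstein functions away from the unitarity axis}, J. Spectr. Theory \textbf{2} (2012); arXiv:1109.3338.

\bibitem{EGM} J.~Elstrodt, F.~Grunewald and J.~Mennicke, \emph{Groups acting on hyperbolic space}, Springer Monographs in Mathematics, Springer, 1998.

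\bibitem{GR} I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of integrals, series, and products}, 8th ed., Academic Press, 2015.

\bibitem{Hei} D.~Heitkamp, \emph{Hecke-Theorie zur $\SL(2;\mathfrak o)$}, Schriftenreihe Math. Inst. Univ. M\"unster, 1992.

\bibitem{Hin} J.~G. Hinz, \emph{Eine Erweiterung des nullstellenfreien Bereiches der Heckeschen Zetafunktion und Primideale in Idealklassen}, Acta Arith. \textbf{38} (1980), 209--254.

\bibitem{Hol} R.~Holowinsky, \emph{Sieving for mass equidistribution}, Ann. of Math. (2) \textbf{172} (2010), 1499--1516.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{KL} D.~Kim and Y.~Lee, \emph{Quantum ergodicity of Eisenstein series for Bianchi groups}, arXiv:2603.16518 (2026).

\bibitem{Koy} S.~Koyama, \emph{Quantum ergodicity of Eisenstein series for arithmetic 3-manifolds}, Comm. Math. Phys. \textbf{215} (2000), 477--486.

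\bibitem{Lin} E.~Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. (2) \textbf{163} (2006), 165--219.

\bibitem{LS} W.~Luo and P.~Sarnak, \emph{Quantum ergodicity of eigenfunctions on $\PSL_2(\Z)\backslash\h^2$}, Publ. Math. IH\'ES \textbf{81} (1995), 207--237.

\bibitem{MV} P.~Michel and A.~Venkatesh, \emph{The subconvexity problem for $\GL_2$}, Publ. Math. IH\'ES \textbf{111} (2010), 171--271.

\bibitem{RS} Z.~Rudnick and P.~Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem{Sar} P.~Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981), 719--739.

\bibitem{Shn} A.~I. Shnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk \textbf{29} (1974), no.~6, 181--182.

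\bibitem{Sou} K.~Soundararajan, \emph{Quantum unique ergodicity for $\SL_2(\Z)\backslash\h$}, Ann. of Math. (2) \textbf{172} (2010), 1529--1538.

\bibitem{Tru} J.~L. Truelsen, \emph{Quantum unique ergodicity of Eisenstein series on the Hilbert modular group over a totally real field}, Forum Math. \textbf{23} (2011); arXiv:0706.4239.

\bibitem{Zag} D.~Zagier, \emph{Eisenstein series and the Riemann zeta function}, in: Automorphic forms, representation theory and arithmetic (Bombay, 1979), Springer, 1981, 275--301.

\bibitem{Zel87} S.~Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.

\bibitem{Zel91} S.~Zelditch, \emph{Mean Lindel\"of hypothesis and equidistribution of cusp forms and Eisenstein series}, J. Funct. Anal. \textbf{97} (1991), 1--49.

\end{thebibliography}
\end{document}
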